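\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\Bal}{\mathsf{Bal}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ainf}{\mathrm{A}_\infty}
\newcommand{\ctr}{\mathbin{\llcorner}}
\newcommand{\defn}[1]{\textsl{#1}}
\renewcommand{\thepart}{\Roman{part}}

\title{Stasheff polytopes for dg $2$-categories}
\author{Claude}
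\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct convex polytopes that do for dg $2$-categories what the associahedra do for dg algebras. We deduce a closed formula for the relations of $(\Ainf,2)$-categories with one operation per pasting diagram.

The first part introduces balanced trees. These are the composites of a $2$-dimensional pasting diagram for which a certain linear system has a solution. The system extends the generically translated braid arrangements that are dual to the diagonals of the permutahedra.

The second part shows that the balanced trees of a pasting diagram are the faces of a convex polytope. Every face is a product of polytopes of the same family, whereas the faces of Bottman's $2$-associahedra involve fiber products.

The third part shows that the cellular chains of these polytopes generate a quasi-free resolution, over the integers, of the $2$-operad of strict $2$-categories without identity $2$-cells. The coefficients of its differential are $0$ and $\pm1$, and are read off from explicit determinants.
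\end{abstract}

\maketitle

\section*{Introduction}

This article is about the analogue of the \emph{associahedra}~\cite{Stasheff} one categorical dimension higher. The associahedra have three properties on which the theory of $\Ainf$-algebras rests. They are convex polytopes, their faces are products of associahedra, and their cellular chains resolve associativity. As a result, an $\Ainf$-algebra has one operation in each arity, and its relations can be written down. One would like the same for dg $2$-categories, with one polytope and one operation for each $2$-dimensional pasting diagram. Homotopy coherent $2$-categories govern the derived natural transformations between dg functors~\cite{Tamarkin}, and are expected to govern Lagrangian correspondences~\cite{Bottman,BottmanCarmeli}.

The natural candidates are the compactified spaces of points on parallel lines in the plane, and they have a well-known defect. When several lines collide, the points may form several clusters, and all these clusters see the \emph{same} configuration of lines. The corresponding boundary stratum is a fiber product, so it does not represent a composite of operations. D.~Tamarkin found this defect, for three lines with two points each, in the cell decomposition of the Fulton--MacPherson operad proposed by E.~Getzler and J.~Jones~\cite{GetzlerJones}; see~\cite{Voronov,Batanin07}. For that operad, P.~Salvatore later found an operadic decomposition with different cells~\cite{Salvatore}.

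The same fiber products appear in the \emph{$2$-associahedra} of N.~Bottman~\cite{Bottman}. For this reason, the $(\Ainf,2)$-categories of N.~Bottman and S.~Carmeli~\cite{BottmanCarmeli} are defined with singular chains, and have infinitely many operations for each pasting diagram. S.~Backman, N.~Bottman and D.~Poliakova realized the $2$-associahedra and their higher analogues as fans~\cite{BBP24}, and recently as convex polytopes~\cite{BBP26}. These realizations keep the face posets, and hence the fiber products. General homological algebra provides quasi-free resolutions, but it provides neither polytopes nor a formula.

Turning a fiber product into a union of products is the task of a \emph{cellular diagonal}. Diagonals of the associahedra and permutahedra were constructed in~\cite{SaneblidzeUmble,MarklShnider,MTTV,LaplanteAnfossi}, and S.~Saneblidze and R.~Umble used them against the fiber products that occur for homotopy bialgebras~\cite{SU11}; see also~\cite{ChapotonPilaud}. Here one cannot simply insert an iterated diagonal. Three clusters can be formed from two in different ways, and no diagonal of the associahedra is coassociative~\cite{MarklShnider}.

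Our starting point is the work of B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud and K.~Stoeckl~\cite{DLPS}. Following the displacement rule of~\cite{FultonSturmfels}, they describe iterated diagonals of the permutahedra by generically translated copies of the braid arrangement. They also show that the operadic diagonals come from vectors whose coordinates live on widely separated scales. We keep both ideas, and replace translations by \emph{speeds}: every cluster sees the lines move at its own speeds. This treats all numbers of clusters at once, and no associativity is needed. The picture of colliding lines and points with prescribed velocities comes from~\cite{BBP24}. We do not use the results of~\cite{BBP24,BBP26}. Let us now describe the three parts.

\subsection*{Part I. Combinatorics of balanced trees}

A pasting diagram is encoded by its \emph{shape} $\bn=(n_1,\dots,n_r)$, which has $n_i$ two-cells in its $i$th column. The formal composites of such a diagram are \emph{trees} whose nodes have shapes (\cref{def:tree}). We attach a system of linear equations and inequalities to each tree, and call the tree \emph{balanced} when the system has a solution. The solution cones have the expected dimension and form a fan, which is locally a product of the fans of the nodes (\cref{prop:transversality,prop:product,prop:fan}).

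\subsection*{Part II. Balanced $2$-associahedra}

We prove that this fan is the normal fan of a polytope.

\begin{theorem*}[\cref{thm:polytope}]
For each shape $\bn\neq(1)$, there is a convex polytope $\Bal(\bn)$ of dimension $|\bn|+r-3$ whose faces are the balanced trees of shape $\bn$. The face of a tree is combinatorially isomorphic to the product of the polytopes $\Bal(\bmm_v)$, where $\bmm_v$ ranges over the shapes of its nodes.
\end{theorem*}

The polytopes $\Bal(n)$ are the associahedra, and the polytopes $\Bal(n,0)$ are the multiplihedra.

\subsection*{Part III. Higher algebraic structures}

A short rule in an exterior algebra gives each tree $\Gamma$ of codimension one a coefficient $\eta(\Gamma)\in\{0,\pm1\}$ (\cref{def:eta}).

\begin{theorem*}[\cref{thm:differential,thm:resolution}]
Consider the free $2$-operad over $\Z$ with one generator $b_{\bn}$ for each shape $\bn\neq(1)$. The formula
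\[
\partial b_{\bn}=(-1)^r\sum_\Gamma \eta(\Gamma)\,b_\Gamma
\]
defines a differential on it, and is the cellular boundary of $\Bal(\bn)$. The resulting dg $2$-operad is a resolution of the $2$-operad of strict dg $2$-categories.
\end{theorem*}

This gives an explicit definition of $(\Ainf,2)$-categories, with one operation and one finite relation for each pasting diagram (\cref{def:Ainf2}). Every algebra over a contractible dg $2$-operad carries such a structure (\cref{cor:universal}).

Throughout, $1$-morphisms compose strictly and identity $2$-cells are not part of the structure. We do not compare our definition with that of~\cite{BottmanCarmeli}, and we do not treat dimensions above two. \cref{prop:noDiagonal} explains why the method stops there.

\part{Combinatorics of balanced trees}

We first describe the composites of a pasting diagram (\cref{sec:trees}). We then single out the balanced ones and study their fan (\cref{sec:balanced}).

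\section{Trees of boxes}\label{sec:trees}

\subsection{Boxes and decompositions}

\begin{definition}
A \defn{shape} is a vector $\bn=(n_1,\dots,n_r)\in\N^r$ with $r\ge1$ and $|\bn|:=\sum_i n_i\ge1$. It has $r$ \defn{columns}, and column $i$ carries the \defn{points} $(i,1),\dots,(i,n_i)$ from bottom to top. The \defn{gap} $j\in[r-1]$ separates the columns $j$ and $j+1$. We set $d(\bn):=|\bn|+r-3$, and call the shape $(1)$ \defn{trivial}.
\end{definition}

Points stand for $2$-cells, which compose vertically inside a column and horizontally across the gaps. An empty column stands for a $1$-morphism.

\begin{definition}
A \defn{level} on an interval $J\subseteq[r]$ is an element of $\prod_{i\in J}\{0,\dots,n_i\}$. Levels are ordered componentwise. A \defn{box} is a triple $B=(J,\beta,\tau)$, where $\beta<\tau$ are levels on $J$. It \defn{covers} the columns of $J$. Its points are the $(i,k)$ with $i\in J$ and $\beta_i<k\le\tau_i$, its gaps are the $j$ with $j,j+1\in J$, and its shape is $\tau-\beta$. A box of trivial shape is an \defn{atom}. A box other than the \defn{full box} $([r],0,\bn)$ is \defn{proper}.
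\end{definition}

\begin{definition}
A \defn{decomposition} of a box $(J,\beta,\tau)$ consists of a partition of $J$ into consecutive intervals $J_1,\dots,J_s$, called \defn{blocks}, and of a chain of levels
\[
\beta|_{J_a}=\gamma^a_0<\gamma^a_1<\dots<\gamma^a_{m_a}=\tau|_{J_a}
\]
on each block. Its \defn{layers} are the boxes $(J_a,\gamma^a_{k-1},\gamma^a_k)$, and its shape is $\bmm=(m_1,\dots,m_s)$. It \defn{opens} the $s-1$ gaps between its blocks. A block without points has $m_a=0$.
\end{definition}

\subsection{Trees and substitution}

\begin{definition}\label{def:tree}
A \defn{tree} $\Gamma$ of shape $\bn$ is obtained by choosing a decomposition of non-trivial shape of the full box, then of each of its layers that is not an atom, and so on. These decompositions are the \defn{nodes} of $\Gamma$, and the first one is its \defn{root}. A node $v$ has a box $B_v$, a shape $\bmm_v$ and a number of blocks $s_v$. The \defn{degree} of $\Gamma$ is $\deg\Gamma:=\sum_v d(\bmm_v)$. The \defn{corolla} is the tree with a single node, of shape $\bn$.
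\end{definition}

The trivial shape has only the tree without nodes. Since $\sum_v(|\bmm_v|-1)=|\bn|-1$, a tree with $V$ nodes satisfies
\begin{equation}\label{eq:degree}
\deg\Gamma=|\bn|-1+\sum_v(s_v-1)-V .
\end{equation}

A node $v$ identifies the gaps of $\bmm_v$ with the gaps that it opens. It also identifies the boxes of $\bmm_v$ with certain boxes of $\bn$: a level $(k_a)_a$ of $\bmm_v$ is sent to the concatenation of the levels $\gamma^a_{k_a}$. The full box goes to $B_v$, and the atoms go to the layers of $v$. We can therefore substitute a tree $\Gamma_v$ of shape $\bmm_v$ for each node $v$. The resulting tree $\Gamma(\Gamma_v)$ is a \defn{refinement} of $\Gamma$. Substitution is associative. The trees $\Gamma$ and $\Gamma(\Gamma_v)$ determine the $\Gamma_v$, since one can cut the second tree along the boxes of the first.

\begin{example}\label{ex:small}
The shapes with $d=0$ have no tree but their corolla. They are the \defn{vertical composition} $(2)$ and the \defn{whiskerings} $(1,0)$ and $(0,1)$. We write vertical composition by juxtaposition, from bottom to top, and whiskering by a bar.

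There are seven shapes with $d=1$. Besides its corolla, each has exactly two trees, both of degree $0$:
\begin{itemize}
\item for $(3)$, they are $(XY)Z$ and $X(YZ)$;
\item for $(2,0)$ and $(0,2)$, they are $\overline{XY}$ and $\bar X\bar Y$;
\item for $(1,1)$, they are $\bar X\bar Y$ and $\bar Y\bar X$;
\item for $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, there is one tree for each gap, whose root opens this gap only.
\end{itemize}
For instance, in shape $(1,0,0)$, the first tree has a single node, which whiskers by both empty columns at once. The second tree whiskers twice.
\end{example}

\section{Balanced trees}\label{sec:balanced}

From now on, $\bn$ is a non-trivial shape.

\subsection{Speeds and widths}

A \defn{symbol} is a pair $(j,B)$, where $B$ is a proper box and $j$ is a gap of $B$. Choose a \defn{speed} $c_{j,B}>0$ for each symbol.

Let $U$ be the real vector space with a coordinate $x_j$ for each gap, and a coordinate $\ell_B$ for each proper box that is not an atom. For a tree $\Gamma$, let $U_\Gamma\subseteq U$ be the subspace where $\ell_B=0$ unless $B$ is the box of a node. For a non-root node $v$, we call $\ell_v:=\ell_{B_v}$ the \defn{length} of the edge joining $v$ to its parent.

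\begin{definition}\label{def:balance}
The \defn{width} of a gap $j$ of $B_v$ at the node $v$ is the linear form
\[
x^v_j:=x_j+\sum_w c_{j,B_w}\,\ell_w ,
\]
where $w$ ranges over the non-root nodes on the path from the root to $v$, including $v$. A point of $U_\Gamma$ \defn{balances} $\Gamma$ if
\begin{enumerate}[(i)]
\item $x^v_j=0$ whenever $v$ opens $j$,
\item $x^v_j<0$ for the other gaps of $B_v$, and $\ell_v>0$ for each non-root node $v$.
\end{enumerate}
These points form a relatively open polyhedral cone $C_\Gamma$, possibly empty. We denote by $A_\Gamma$ the matrix of the equations~(i).
\end{definition}

In other words, the widths increase as we move away from the root, and a gap opens when its width reaches zero. For the trees of degree $0$ listed in \cref{ex:small} and for any speeds, $\ker A_\Gamma$ is a line and $C_\Gamma$ is a ray.

\begin{remark}
Suppose that the root has one block and $k$ layers, and that all boxes inside the $a$th layer have the same speeds $c_{j,a}$. In this layer, the gap $j$ reaches width zero at distance $-x_j/c_{j,a}$ from the root. In the coordinates $\log(-x_j)$, the loci where two of these distances agree form $k$ translated copies of the braid arrangement. For generic speeds, this is the multiple braid arrangement of~\cite{DLPS}. For equal speeds the copies coincide, which is the fiber product mentioned in the introduction.
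\end{remark}

\subsection{Hierarchical speeds}

Order the symbols $(j,(J,\beta,\tau))$ lexicographically by $(j,\min J,\max J,\beta,\tau)$. The \defn{hierarchical speeds} give the $k$th symbol the speed $1+q^{2^k}$, where $q>0$ is small.

A node $v$ sends the symbols of $\bmm_v$ to symbols of $\bn$. The shape $\bmm_v$ thus has two families of speeds, its own and those \defn{inherited} from $\bn$. By a \defn{minor} of a tree $\Gamma$, we mean a minor of the matrix whose rows are the forms $x^v_j$ and $\ell_v$ on $U_\Gamma$.

\begin{lemma}\label{lem:minors}
For $q$ small enough, the sign of a minor does not depend on $q$. It is zero only if the minor vanishes for all speeds. For a tree of shape $\bmm_v$, the hierarchical speeds and the inherited speeds give the same signs.
\end{lemma}

\begin{proof}
The speed $c_{j,B}$ occurs only in the column of $\ell_B$, and linearly. A minor is therefore a polynomial of degree at most one in each variable $c_{j,B}-1$. Our substitution sends distinct monomials to distinct powers of $q$, and the lowest power decides the sign.

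Of two monomials, the lower power comes from the one that omits the last symbol in which they differ. This only depends on the order of the symbols. Finally, the map from the symbols of $\bmm_v$ to those of $\bn$ is increasing, because each chain $(\gamma^a_k)_k$ is lexicographically increasing.
\end{proof}

\begin{definition}
A tree is \defn{balanced} if $C_\Gamma\neq\varnothing$ for the hierarchical speeds and all small enough $q$.
\end{definition}

The solvability of a homogeneous system of linear equations and strict inequalities only depends on the signs of its minors~\cite[Chap.~3]{OM}. By \cref{lem:minors}, we may thus test whether a tree of shape $\bmm_v$ is balanced with the inherited speeds. Only finitely many minors are involved for a given $\bn$, and we fix $q$ small enough for all of them.

\begin{proposition}\label{prop:transversality}
If $\Gamma$ is balanced, then $A_\Gamma$ is surjective and $\dim C_\Gamma=d(\bn)-\deg\Gamma$.
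\end{proposition}

\begin{proof}
We show that the basis vector of each equation $x^v_j=0$ lies in the image of $A_\Gamma$. If $v$ is the root, this is clear, as $x_j$ occurs in no other equation.

Otherwise, let the speeds $c$ vary. By \cref{lem:minors}, the rank of $A_\Gamma(c)$ is maximal at our speeds, hence constant near them. So a point $z\in C_\Gamma$ extends to a differentiable family $z(c)\in\ker A_\Gamma(c)$. Since $v$ opens $j$, no layer of $v$ contains the gap $j$. The speed $c_{j,B_v}$ thus occurs in the equation $x_j^v=0$ only. Differentiating $A_\Gamma(c)z(c)=0$ with respect to this speed shows that $\ell_v(z)$ times the basis vector lies in the image. We conclude since $\ell_v(z)>0$.

It follows that $\dim C_\Gamma=(r-1)+(V-1)-\sum_v(s_v-1)$, which is $d(\bn)-\deg\Gamma$ by~\eqref{eq:degree}.
\end{proof}

\subsection{The fan of balanced trees}

Let $\Gamma'=\Gamma(\Gamma_v)$ be a refinement of $\Gamma$. For each node $v$ of $\Gamma$, we have a linear \defn{restriction} $\rho_v:U_{\Gamma'}\to U_{\Gamma_v}$. It records the lengths of the edges of $\Gamma_v$, and the widths at the root of $\Gamma_v$ of the gaps opened by $v$.

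The conditions of \cref{def:balance} for $\Gamma'$ fall into two groups. The \defn{new} conditions say that $\rho_v(z)$ balances $\Gamma_v$ for the inherited speeds, for all $v$. The \defn{old} conditions are the remaining ones. They concern the lengths of the edges of $\Gamma$ and the gaps inside the blocks of the nodes of $\Gamma$. They are strict inequalities, and they hold on $C_\Gamma\subset U_\Gamma\subseteq U_{\Gamma'}$.

\begin{proposition}\label{prop:product}
Let $\Gamma$ be balanced. Then $\Gamma'=\Gamma(\Gamma_v)$ is balanced if and only if every $\Gamma_v$ is balanced. In this case, $\overline{C_\Gamma}$ is the face of $\overline{C_{\Gamma'}}$ on which all the $\rho_v$ vanish.
\end{proposition}

\begin{proof}
If $z$ balances $\Gamma'$, then $\rho_v(z)$ balances $\Gamma_v$. Conversely, let $z_v$ balance $\Gamma_v$ for each $v$. The restriction of $(\rho_v)_v$ to $U_\Gamma$ is $A_\Gamma$, which is surjective. So we can first prescribe the lengths of the new edges, and then find $z'\in U_{\Gamma'}$ with $\rho_v(z')=z_v$ for all $v$. For $z\in C_\Gamma$ and small $\varepsilon>0$, the point $z+\varepsilon z'$ balances $\Gamma'$.

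The $\rho_v$ vanish exactly on $\ker A_\Gamma$. On this subspace, the new inequalities are tight and the old ones are those of $\Gamma$. This proves the last statement.
\end{proof}

\begin{proposition}\label{prop:fan}
The cones $\overline{C_\Gamma}$ of the balanced trees form a fan $\Sigma(\bn)$ in $U$. We have $\overline{C_\Gamma}\subseteq\overline{C_{\Gamma'}}$ if and only if $\Gamma'$ refines $\Gamma$.
\end{proposition}

\begin{proof}
A point $z\in C_\Gamma$ determines $\Gamma$. Indeed, the boxes of the non-root nodes are those with $\ell_B>0$. Two boxes of $\Gamma$ either have no common point, or one descends from the other and has fewer points or fewer columns. This determines the layers of each node, and the widths determine its blocks. So the cones $C_\Gamma$ are pairwise disjoint. By \cref{prop:product}, it remains to show that each $z\in\overline{C_{\Gamma'}}$ balances some tree refined by $\Gamma'$.

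Remove from $\Gamma'$ the edges of positive length at $z$. Let $X$ be a connected component of what remains, and let $v$ be its node closest to the root. All nodes of $X$ see the widths $x^v_j$. The gaps with $x^v_j=0$ divide the columns of $B_v$ into intervals $J_1,\dots,J_s$. Call \emph{exit} a layer of a node of $X$ which is an atom or has positive length.

The nodes of $X$ only open gaps of width zero, so the columns of an exit form a union of intervals $J_a$. An exit contains no gap of width zero, since this gap would have positive width at the next node. Hence each exit covers exactly one $J_a$. By induction on the size of $X$, the exits covering $J_a$ are stacked from the bottom level to the top level of $B_v$. So the exits are the layers of a decomposition of $B_v$ with blocks $J_1,\dots,J_s$, and $X$ is a tree of the shape of this decomposition. Replacing each component $X$ by this decomposition gives the desired tree.
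\end{proof}

\part{Balanced $2$-associahedra}

We map the fan $\Sigma(\bn)\times\R$ linearly onto a complete fan, and we exhibit a support function for it. The coordinates are defined in \cref{subsec:coordinates}. We check the wall-crossing inequalities when all speeds equal $1$ (\cref{subsec:uniform}), and we conclude by continuity (\cref{subsec:polytope}).

\section{Polytopal realization}

\subsection{Coordinates}\label{subsec:coordinates}

Write $d:=d(\bn)$. Add a coordinate $t$ to $U$, and set $L_\Gamma:=\ker A_\Gamma\times\R$ and $u_j:=t+x_j$. The \defn{time} of a node $v$ is $t_v:=t-\sum_w\ell_w$, with $w$ as in \cref{def:balance}.

For a point $p=(i,k)$ and an interval $J\ni i$, set
\[
T_{p,J}:=t-\sum_B\ell_B ,
\]
where $B$ ranges over the proper non-atomic boxes that contain $p$ and cover $J$. On $U_\Gamma\times\R$, this is the time of the first node that covers $J$ on the way from $p$ to the root. We define the length of the atom of $p$ to be $T_{p,\{i\}}$, and its time to be $0$. Then the length of every proper box of $\Gamma$ is the time of its parent minus its own time. Finally, set
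\[
\phi_0:=\sum_p\ \sum_{\#J\ge2}T_{p,J}.
\]

List the points lexicographically as $p_0\prec p_1\prec\cdots$, and say that $p'$ is \defn{older} than $p$ if $p'\prec p$. Fix $p=(i,k)\neq p_0$. Let $\mathcal B_p$ be the set of boxes that cover the column $i$, do not contain $p$, and contain a point older than $p$. For $B=(J,\beta,\tau)\in\mathcal B_p$, let $h:=\min J$, and let $N$ be $\#J$ plus the number of points of $B$ older than $p$. We give $B$ a sign and a word:
\begin{align*}
&\sigma_p(B):=+1, &&(\tau_{i-1},\tau_{i-2},\dots,\tau_h,\,-\infty,\,N) &&\text{if $p$ is above $B$, that is, $k>\tau_i$},\\
&\sigma_p(B):=-1, &&(\beta_{i-1},\beta_{i-2},\dots,\beta_h,\,+\infty,\,-N) &&\text{if $p$ is below $B$, that is, $k\le\beta_i$}.
\end{align*}
Let $\kappa_p(B)$ be the rank of the word of $B$ in the lexicographic order on the set of these words. We define
\[
y_p:=\sum_{B\in\mathcal B_p}\sigma_p(B)\,\ell_B ,
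\qquad
\phi_p:=\sum_{B\in\mathcal B_p}\sigma_p(B)\,\kappa_p(B)\,\ell_B ,
\]
and, for a small $\delta>0$,
\[
\pi:=\big((u_j)_j,(y_p)_{p\neq p_0}\big):U\times\R\to\R^{d+1},
\qquad
\Phi:=\phi_0+\sum_{k\ge1}\delta^k\phi_{p_k}.
\]
The maps $\pi$ and $\Phi$ are linear and do not depend on the speeds.

\subsection{Uniform speeds}\label{subsec:uniform}

In this subsection all speeds are equal to $1$, and trees need not be balanced. The widths are then $x^v_j=u_j-t_v$.

Let $\Gamma$ be a tree of degree $0$. Call the oldest point of a box its \defn{leader}. To each vertical node, assign the younger of the leaders of its two layers. This is a bijection onto the points $p\neq p_0$. We denote by $v_p$ the node of $p$, by $t_p$ its time, and by $Q_p$ its layer not containing $p$. Note that $Q_p\in\mathcal B_p$.

The equations of $\Gamma$ say that a whiskering which opens $j$ has time $u_j$. They are independent, and the $u_j$ and $t_p$ are coordinates on $L_\Gamma$.

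\begin{lemma}\label{lem:triangular}
On $L_\Gamma$, the form $\phi_0$ is a combination of the $u_j$. Modulo the span of the $u_j$ and of the $t_{p'}$ with $p'\prec p$, we have
\[
y_p\equiv\sigma_p(Q_p)\,t_p \qquad\text{and}\qquad \phi_p\equiv\kappa_p(Q_p)\,y_p .
\]
In particular, $\pi$ is an isomorphism from $L_\Gamma$ to $\R^{d+1}$, and this span is also that of the $u_j$ and of the $y_{p'}$ with $p'\prec p$.
\end{lemma}

\begin{proof}
For $\#J\ge2$, the first node that covers $J$ on the way from $p$ to the root is a whiskering. This proves the first claim.

Write $y_p$ or $\phi_p$ as $\sum_B f(B)\ell_B$, with $f=0$ outside $\mathcal B_p$. The time of a vertical node with box $B$ and layers $B',B''$ has coefficient $f(B')+f(B'')-f(B)$. For the node $v_p$, this is $f(Q_p)$, as the two other boxes contain $p$.

Consider now a node $v_{p'}$ with $p'\succ p$, and let $B'$ be its layer containing $p'$. All points of $B'$ are younger than $p$, so $f(B')=0$. Moreover, $B$ and $B''$ cover the same columns, have the same levels to the left of the column of $p$, and have the same points among $p$ and the older ones. If they belong to $\mathcal B_p$, they lie on the same side of $p$. Hence $f(B)=f(B'')$, and the coefficient is zero.
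\end{proof}

Now let $\Gamma$ be a tree of degree $1$. It has one node $v$ of degree $1$, and two refinements $\Gamma^\pm$ other than itself (\cref{ex:small}). Choose a new inequality $\lambda^\pm>0$ of $\Gamma^\pm$. For any speeds, the zero set of $\lambda^\pm$ in $L_{\Gamma^\pm}$ is $L_\Gamma$, because the tree substituted for $v$ has a ray as its cone. We use $\pi$ to view $\lambda^\pm$ as a form on $\R^{d+1}$. Likewise, a form $\phi$ on $U\times\R$ gives two forms $\phi^\pm$ on $\R^{d+1}$, which agree on $\pi(L_\Gamma)$.

\begin{lemma}\label{lem:walls}
If $\delta$ is small enough, then for every tree $\Gamma$ of degree $1$, the form $\lambda^-$ is a negative multiple of $\lambda^+\neq0$, and $\Phi^+-\Phi^-$ is a positive multiple of $\lambda^+$.
\end{lemma}

\begin{proof}
The computations below show that $\lambda^\pm\neq0$. So each $\phi^+-\phi^-$ is a multiple of $\lambda^+$, and we call the factor the \emph{jump} of $\phi$. For the last claim, it suffices to show that the first non-zero jump in the sequence $\phi_0,\phi_{p_1},\phi_{p_2},\dots$ is positive.

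Suppose first that $v$ has three blocks and opens the gaps $j,j'$. Let $\Gamma^+$ be the refinement in which the root of the substituted tree opens $j$. Then $\lambda^+=u_j-u_{j'}=-\lambda^-$. Let $p$ be a point of $B_v$. If $B_v$ covers $J$, and the path from the column of $p$ to the ends of $J$ crosses both gaps, or crosses the gap farthest from $p$, then $T_{p,J}^+=u_j$ and $T_{p,J}^-=u_{j'}$. Here the first alternative applies when $p$ lies in the middle block, and the second when it lies in an outer block. All other forms $T_{p,J}$ have no jump. So the jump of $\phi_0$ is positive.

Suppose now that $v$ has at least two layers. Call them $X,Y,Z$, from bottom to top or from left to right, and let $p$ be the youngest of their leaders. In both $\Gamma^+$ and $\Gamma^-$, the node $v_p$ belongs to the substituted tree. We have $\lambda^\pm=\pm(t_p-t')$, with signs to be determined, where $t'$ is some $u_j$ or some $t_{p'}$ with $p'\prec p$. By \cref{lem:triangular}, the hyperplane $\pi(L_\Gamma)$ therefore has an equation $y_p=\theta$, where $\theta$ is a combination of the $u_j$ and of the $y_{p'}$ with $p'\prec p$.

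The forms $\phi_0^\pm$, and $\phi_{p'}^\pm$ for $p'\prec p$, only involve these same coordinates. As they agree on the hyperplane, they have no jump. Moreover, $\lambda^\pm>0$ means $y_p>\theta$ exactly when $\sigma_p(Q_p)$ is the sign of $t_p-t'$. This gives the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|ccc|ccc}
& & \multicolumn{3}{c|}{side $y_p<\theta$} & \multicolumn{3}{c}{side $y_p>\theta$}\\
$\bmm_v$ & $p$ in & tree & $Q_p$ & $\sigma_p$ & tree & $Q_p$ & $\sigma_p$\\ \hline
$(3)$ & $X$ & $X(YZ)$ & $YZ$ & $-$ & $(XY)Z$ & $Y$ & $-$\\
$(3)$ & $Y$ & $(XY)Z$ & $X$ & $+$ & $X(YZ)$ & $Z$ & $-$\\
$(3)$ & $Z$ & $X(YZ)$ & $Y$ & $+$ & $(XY)Z$ & $XY$ & $+$\\
$(2,0),(0,2)$ & $X$ & $\bar X\bar Y$ & $\bar Y$ & $-$ & $\overline{XY}$ & $Y$ & $-$\\
$(2,0),(0,2)$ & $Y$ & $\overline{XY}$ & $X$ & $+$ & $\bar X\bar Y$ & $\bar X$ & $+$\\
$(1,1)$ & $Y$ & $\bar Y\bar X$ & $\bar X$ & $-$ & $\bar X\bar Y$ & $\bar X$ & $+$
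\end{tabular}
\end{center}
In shape $(1,1)$, the point $p$ lies in the right-hand layer $Y$, since all points of $X$ are older.

In each row the two trees lie on opposite sides. By \cref{lem:triangular}, the jump of $\phi_p$ is positive provided that $\kappa_p(Q_p)$ is smaller on the left of the table than on the right. We check this row by row, with $i$ the column of $p$.
\begin{itemize}
\item In rows 1 and 3, the two words only differ in their last entry, and $N$ is larger for the larger box.
\item In row 2, the layer $Y$ has no point older than $p$. So the top level of $X$ and the bottom level of $Z$ agree to the left of $i$. The words first differ by $-\infty<+\infty$.
\item In rows 4 and 5, whiskering on the right only increases $N$. Whiskering on the left puts a finite entry in place of $+\infty$ in row 4, and in place of $-\infty$ in row 5.
\item In row 6, we compare the bottom level of one box with the top level of the other. They agree on the columns of $Y$ to the left of $i$, where $Y$ has no point. On the columns of $X$, they are the bottom and top levels of $X$, and the first is lexicographically smaller. \qedhere
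\end{itemize}
\end{proof}

\begin{lemma}\label{lem:comb}
There is a point $w\in\R^{d+1}$ with the following property. For every tree $\Gamma$ of degree $0$, none of the inequalities of $\Gamma$ is tight at the preimage of $w$ in $L_\Gamma$, and they all hold for exactly one $\Gamma$.
\end{lemma}

\begin{proof}
Take distinct $u_j$, and $\max_j|u_j|\ll y_{p_1}\ll y_{p_2}\ll\cdots$. By \cref{lem:triangular}, we have $t_p\approx\sigma_p(Q_p)\,y_p$ in every tree. Each inequality compares two different coordinates among the $u_j$ and $t_p$, so none is tight.

Suppose that they all hold. If $\sigma_p(Q_p)=-1$, then $t_p<u_j$ for all $j$, so the box of $v_p$ has no gap. But in a single column the older points lie below $p$, a contradiction. Hence $\max_j u_j<t_{p_1}<t_{p_2}<\cdots$, and each $p$ lies in the upper layer of $v_p$.

Times decrease away from the root. So the vertical nodes form the comb $((p_0p_1)p_2)\cdots$, and each point is whiskered to full width before it enters this comb. Each whiskering must open the gap of its box with the largest $u_j$. This determines $\Gamma$, and this tree does satisfy all its inequalities.
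\end{proof}

\subsection{The polytope}\label{subsec:polytope}

We use a standard criterion; compare~\cite[Sect.~4.5]{DRS}.

\begin{lemma}\label{lem:criterion}
Let $\Sigma$ be a finite fan whose maximal cones have dimension $D$, and in which each wall, or cone of dimension $D-1$, lies in exactly two maximal cones. Let $\pi$ be a linear map to $\R^D$ that is injective on each cone, and sends the two cones at a wall to opposite sides of its image. Suppose that some point has a single preimage in $\Sigma$, lying in the interior of a maximal cone. Then $\pi$ maps $\Sigma$ isomorphically onto a complete fan.
\end{lemma}

\begin{proof}
Crossing the image of a wall at a generic point exchanges one maximal cone for another. So all generic points have the same number of preimages, which must be one. Apply the same count to the maximal cones that contain a given point $z$ of $\Sigma$. It shows that the image of any neighborhood of $z$ is a neighborhood of $\pi(z)$. If two points had the same image, then some generic points would have two preimages. Hence $\pi$ is injective on $\Sigma$, and its image is closed and dense.
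\end{proof}

\begin{theorem}\label{thm:polytope}
For $\delta$ small, and then $q$ small, $\pi$ maps $\Sigma(\bn)\times\R$ isomorphically onto a complete fan. This is the normal fan of a convex polytope $\Bal(\bn)$ of dimension $d(\bn)$, with support function $\Phi\circ\pi^{-1}$.

The faces of $\Bal(\bn)$ are in bijection with the balanced trees of shape $\bn$. The face of $\Gamma$ has dimension $\deg\Gamma$, and substitution identifies its face poset with that of $\prod_v\Bal(\bmm_v)$.
\end{theorem}

\begin{proof}
Fix $\delta$ as in \cref{lem:walls}. For a tree $\Gamma$ of degree $0$, the equations are independent at uniform speeds. So $L_\Gamma$ depends continuously on the speeds near $1$, and $\pi$ remains an isomorphism on it. At a tree of degree $1$, the forms $\lambda^+$, $\lambda^-$ and $\Phi^+-\Phi^-$ vary continuously and keep vanishing on a common hyperplane. Hence \cref{lem:walls,lem:comb} remain true for the hierarchical speeds with $q$ small.

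In particular, every non-trivial shape has a balanced tree of degree $0$. By \cref{prop:product}, every balanced tree then has a balanced refinement of degree $0$. By \cref{prop:transversality}, the maximal cones of $\Sigma(\bn)\times\R$ have dimension $d+1$, and its walls are the balanced trees of degree $1$. Each wall lies in exactly two maximal cones, by \cref{ex:small} and \cref{prop:product}.

\cref{lem:criterion} now applies and gives a complete fan. The function $\Phi\circ\pi^{-1}$ is linear on its cones, and strictly convex across each wall by \cref{lem:walls}. So it is the support function of a polytope with this normal fan. The smallest cone is the image of the $t$-axis, so the polytope has dimension $d$. The description of the faces follows from \cref{prop:transversality,prop:product,prop:fan}.
\end{proof}

We call $\Bal(\bn)$ the \defn{balanced $2$-associahedron}. Its vertices are rational when $\delta$ and $q$ are.

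\begin{example}\label{ex:twoColumns}
For $r\le2$, every tree is balanced. Indeed, if the root does not open the gap, take $x_1=-1$ and give small lengths to the nodes that contain the gap without opening it. The equations then determine positive lengths for the nodes that open it. So $\Bal(n)$ is an associahedron and $\Bal(n,0)$ is a multiplihedron.
\end{example}

\begin{remark}
The polytope $\Bal(\bn)$ has the same dimension as the $2$-associahedron of~\cite{Bottman}, but different faces in general. Fiber products are subdivided, and nothing is recorded inside an empty block, since $1$-morphisms compose strictly. For example, the $2$-associahedron of shape $(2,0,0)$ is a pentagon, while $\Bal(2,0,0)$ is a hexagon (\cref{ex:relations}).
\end{remark}

\part{Higher algebraic structures}

We compute the signs of the cellular boundary and define $(\Ainf,2)$-categories in \cref{sec:differential}. In \cref{sec:coherence}, we prove that the resulting $2$-operad is a resolution.

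\section{The differential}\label{sec:differential}

\subsection{Signs}

Let $(e_j)$ and $(f_v)$ form the basis of $U_\Gamma$ dual to the coordinates $(x_j)$ and $(\ell_v)$. We contract multivectors by linear forms on the right:
\[
(\omega_1\wedge\dots\wedge\omega_k)\ctr\alpha:=\sum_a(-1)^{k-a}\alpha(\omega_a)\ \omega_1\wedge\dots\wedge\widehat{\omega_a}\wedge\dots\wedge\omega_k .
\]
We always list the nodes of a tree in an order where parents precede their children.

\begin{definition}\label{def:eta}
Start from $e_1\wedge\dots\wedge e_{r-1}$. For each node $v$ in turn,
\begin{enumerate}[(1)]
\item multiply on the right by $f_v$, unless $v$ is the root,
\item contract by $x^v_j$ for the gaps $j$ opened by $v$, in decreasing order of $j$.
\end{enumerate}
Call the result $o_\Gamma$. If $\deg\Gamma=d(\bn)-1$, then $o_\Gamma$ is a vector of $U_\Gamma$ by~\eqref{eq:degree}. In this case, we set $\eta(\Gamma):=\pm1$ if $\pm o_\Gamma$ balances $\Gamma$, and $\eta(\Gamma):=0$ if neither does.
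\end{definition}

The form $x^v_j$ vanishes on $f_w$ when $w$ comes after $v$. So, up to sign, $o_\Gamma$ is the volume element of $U_\Gamma$ contracted by all the equations. If $\Gamma$ is balanced, $o_\Gamma$ is thus an orientation of $\ker A_\Gamma$, by \cref{prop:transversality}. In particular, $\eta(\Gamma)\neq0$ exactly when $\Gamma$ is a facet of $\Bal(\bn)$.

The value of each inequality on $o_\Gamma$ is a minor, up to a fixed sign. To compute $\eta(\Gamma)$, one therefore only needs the lowest-order terms of these polynomials in $q$. By \cref{lem:minors}, inherited speeds give the same $\eta$.

A non-root node $v$ contributes $s_v$ odd operations. Exchanging two consecutive nodes $v,w$, neither of which is an ancestor of the other, thus multiplies $o_\Gamma$ by $(-1)^{s_vs_w}$.

\begin{lemma}\label{lem:signs}
Let $\Gamma$ be balanced. Let $\Gamma'$ be obtained by replacing one node $v$ with a facet $\Gamma_v$ of $\Bal(\bmm_v)$, whose nodes are listed in place of $v$. Then
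\[
o_{\Gamma'}=(-1)^{\sum_{w>v}s_w}\ o_\Gamma\wedge\xi
\]
for some $\xi\in\ker A_{\Gamma'}$ with $\rho_v(\xi)=o_{\Gamma_v}$. The sum is over the nodes of $\Gamma$ listed after $v$.
\end{lemma}

\begin{proof}
The two computations agree until the contractions of $v$ begin. At this stage, the multivector $\omega$ is decomposable. Since $A_\Gamma$ is surjective, the $s_v-1$ equations of $v$ are independent on its span. Write $\omega=\omega'\wedge\xi_1\wedge\dots\wedge\xi_{s_v-1}$, where the $\xi_a$ are dual to these equations, and the equations vanish on the span of $\omega'$.

In $\Gamma$, the contractions of $v$ give $\omega'$. In $\Gamma'$, the operations of $\Gamma_v$ act on the $\xi_a$ as they act on the $e_a$ in the definition of $o_{\Gamma_v}$. They give $\omega'\wedge\xi$ with $\rho_v(\xi)=o_{\Gamma_v}$.

Each later operation can be moved past $\xi$ at the cost of a sign. This is clear for a product by $f_w$. For a contraction by $\alpha$, surjectivity shows that $\alpha$ is non-zero on the span of the current $\omega'$. We can add a vector of this span to $\xi$ so that $\alpha(\xi)=0$. This changes neither $\omega'\wedge\xi$ nor $\rho_v(\xi)$, and then $(\omega'\wedge\xi)\ctr\alpha=-(\omega'\ctr\alpha)\wedge\xi$.
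\end{proof}

\subsection{The relations}

A \defn{dg $2$-operad} is a family of chain complexes $\mathcal O(\bn)$ with a unit in $\mathcal O(1)$ and associative compositions
\[
\mathcal O(\bmm)\otimes\bigotimes_{\text{layers }B}\mathcal O(\text{shape of }B)\longrightarrow\mathcal O(\bn),
\]
one for each decomposition of shape $\bmm$ of the full box of $\bn$. This is the part of M.~Batanin's notion~\cite{Batanin98} that does not involve identity $2$-cells.

Let $\W$ be the free graded $2$-operad over $\Z$ with one generator $b_{\bn}$, of degree $r-2$, for each non-trivial shape. A basis of $\W(\bn)$ is given by the composites $b_\Gamma$ along \emph{all} trees of shape $\bn$. Here $b_\Gamma$ is the tensor product of the generators at the nodes, in the listed order and subject to the Koszul sign rule. Its degree is $\deg\Gamma-|\bn|+1$. The product $\eta(\Gamma)b_\Gamma$ does not depend on the order of the nodes.

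\begin{theorem}\label{thm:differential}
The derivation of $\W$ defined by
\begin{equation}\label{eq:main}
\partial b_{\bn}=(-1)^r\sum_{\deg\Gamma=d(\bn)-1}\eta(\Gamma)\,b_\Gamma
\end{equation}
squares to zero. The balanced trees span a subcomplex of $\W(\bn)$, which is isomorphic to the cellular chain complex of $\Bal(\bn)$ up to a shift.
\end{theorem}

\begin{proof}
The balanced trees span a subspace stable under $\partial$, by \cref{prop:product}. Orient each cone of $\Sigma(\bn)$ by $o_\Gamma$. For a facet $\overline{C_\Gamma}$ of $\overline{C_{\Gamma'}}$, let $[\Gamma:\Gamma']$ be the sign comparing $o_{\Gamma'}$ with $o_\Gamma\wedge\nu$, where $\nu$ points into $C_{\Gamma'}$. These are the incidence numbers of the fan, hence those of the dual faces of $\Bal(\bn)$.

In \cref{lem:signs}, the vector $\eta(\Gamma_v)\xi$ points into $C_{\Gamma'}$. So $[\Gamma:\Gamma']=(-1)^{\sum_{w>v}s_w}\eta(\Gamma_v)$. By the Leibniz rule, the coefficient of $b_{\Gamma'}$ in $\partial b_\Gamma$ is
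\[
(-1)^{\sum_{w<v}s_w}(-1)^{s_v}\eta(\Gamma_v)=(-1)^{\sum_ws_w}\,[\Gamma:\Gamma'] .
\]
The parity of $\sum_ws_w$ only depends on $\deg\Gamma$ and $\bn$. So on balanced trees, $\partial$ is the cellular boundary up to one sign in each degree. Applying this to the corolla gives $\partial^2b_{\bn}=0$.
\end{proof}

As in the bar construction, the generators act on suspended complexes. This is why their degree is $r-2$ instead of $d(\bn)$. We write $sA$ for the suspension of $A$, and compose $1$-morphisms from left to right.

\begin{definition}\label{def:Ainf2}
An \defn{$(\Ainf,2)$-category} consists of a category, a chain complex $A(f,g)$ for each pair of parallel morphisms, and maps
\[
b_{\bn}:\bigotimes_{i=1}^r\bigotimes_{k=1}^{n_i}sA(f_{i,k-1},f_{i,k})\longrightarrow sA(f_{1,0}\cdots f_{r,0},\ f_{1,n_1}\cdots f_{r,n_r})
\]
of degree $r-2$. There is one such map for each non-trivial shape and each family of morphisms $f_{i,k}:X_{i-1}\to X_i$ with $0\le k\le n_i$. These maps satisfy~\eqref{eq:main}, where $\partial$ is the commutator with the differentials, and the inputs of $b_\Gamma$ are reordered with Koszul signs.
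\end{definition}

\begin{example}\label{ex:relations}
For $r=1$, we have $o_\Gamma=f_v$ and $\eta(\Gamma)=1$. So~\eqref{eq:main} is the $\Ainf$ relation. For $r=2$, one finds $\eta(\Gamma)=1$ if the root opens the gap, and $\eta(\Gamma)=-1$ otherwise. So~\eqref{eq:main} says that horizontal composition is an $\Ainf$-functor of two variables.

For $r=3$ and a single point, the tree whose root opens the first gap has $\eta=1$, and the other has $\eta=-1$. Let $F_k$, $G_k$ and $E_k$ denote the maps $b_{(k,0)}$ that whisker by $f$, by $g$ and by $fg$, and let $H_k:=b_{(k,0,0)}$. Then $\partial H_1=G_1F_1-E_1$ and
\[
\partial H_2=G_1F_2+G_2(F_1\otimes F_1)-E_2-H_1b_{(2)}-b_{(2)}(H_1\otimes G_1F_1)-b_{(2)}(E_1\otimes H_1).
\]
These are the six edges of $\Bal(2,0,0)$. The last two terms form the Alexander--Whitney diagonal of the segment. The trees $b_{(2)}(H_1\otimes E_1)$ and $b_{(2)}(G_1F_1\otimes H_1)$ are not balanced.
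\end{example}

\section{Coherence}\label{sec:coherence}

\subsection{The complex of decompositions}

In this subsection we also allow $\bn=(0,\dots,0)$, whose decompositions are the subsets of the gaps. An \defn{elementary merge} of a decomposition of $\bn$ is one of two moves. It either merges two consecutive layers of a block, or it merges two consecutive blocks and shuffles their layers. Both moves lower the number of blocks plus layers by one.

\begin{lemma}\label{lem:decompositions}
Let $R$ be a chain complex whose basis is the set of all decompositions of the full box of $\bn$, including the trivial one. Suppose that the boundary of each decomposition is the sum of its elementary merges, with arbitrary coefficients $\pm1$. Then $R$ is acyclic, unless $\bn=(0)$ or $\bn=(1)$.
\end{lemma}

\begin{proof}
We argue by induction on $|\bn|$. Suppose that $|\bn|=0$ and $r\ge2$. The decompositions that do not open the first gap span a subcomplex. The boundary maps the remaining basis elements bijectively to those of the subcomplex, modulo the other remaining ones. So $R$ is the cone of an isomorphism.

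Otherwise, let $p=(i,k)$ be the top point of a non-empty column. Deleting $p$, and its layer if $p$ is alone in it, turns a decomposition $D$ into a decomposition $\bar D$ of a smaller vector $\bar\bn$. Filter $R$ by the number of blocks plus layers of $\bar D$. In the associated graded complex, $\bar D$ is fixed, and the only merges left are those of the layer $\{p\}$ with a neighbor. Let $X_1,\dots,X_m$ be the layers of $\bar D$ in the block of $p$, from bottom to top.

If $k\ge2$, let $X_h$ be the layer containing $(i,k-1)$. Then $p$ is either inside $X_a$ or alone just above $X_a$, for some $a\ge h$. The boundary from the positions of the second kind to those of the first kind is triangular, with diagonal entries $\pm1$. So $R$ is acyclic.

If $k=1$, the decompositions in which $p$ is not alone at the top of its block span a subcomplex. There, $p$ is either inside $X_a$ or alone just below $X_a$, for some $a\in[m]$. The same argument shows that this subcomplex is acyclic. The quotient is a complex of the kind in the statement, for $\bar\bn$. Since $\bar\bn$ has an empty column, the quotient is acyclic by induction, unless $\bar\bn=(0)$, that is, $\bn=(1)$.
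\end{proof}

\subsection{The resolution}

A strict dg $2$-category is an $(\Ainf,2)$-category. We take for $b_{(2)}$ the suspended vertical composition, for $b_{(1,0)}$ and $b_{(0,1)}$ the whiskerings, and we set the other operations to zero. By \cref{ex:relations}, the relations for the seven shapes with $d=1$ are associativity, functoriality of whiskering, the interchange law, and associativity of whiskering. The other relations hold because each of their terms contains a vanishing operation.

Now evaluate $b_\Gamma$ on the generating $2$-cells of the free strict $2$-category on the pasting diagram $\bn$. The result is a multiple of their composite. This defines the \defn{augmentation} $\W(\bn)\to\Z$. It is a chain map, and it sends each tree of degree $0$ to $\pm1$.

\begin{theorem}\label{thm:resolution}
For every shape $\bn$, the augmentation $\W(\bn)\to\Z$ is a quasi-isomorphism. Up to suspension, $\W$ is thus a quasi-free resolution of the $2$-operad of strict dg $2$-categories.
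\end{theorem}

\begin{proof}
Grade $\W(\bn)$ by the degree of trees, and argue by induction on $d(\bn)$. The trivial shape is clear. Otherwise, filter the augmented complex by the degree of the root. We regard the augmenting copy of $\Z$ as the trivial decomposition, in degree $-1$.

The associated graded complex is a direct sum over the possible roots $D$. The summand of $D$ is the tensor product of the complexes $\W$ of its layers. By induction, its homology is a single copy of $\Z$. It is generated by any tree with root $D$ whose other nodes have degree $0$. The spectral sequence therefore has one row, and it suffices to show that its first page $R$ is acyclic.

Let $D$ have shape $\bmm$. The differential of $R$ comes from the terms of $\partial b_{\bmm}$ whose root has degree $d(\bmm)-1$. Such a root has one layer fewer or one block fewer than $D$, so it is an elementary merge of $D$. Conversely, each elementary merge is the root of exactly one tree of shape $\bmm$. Its other nodes are either one vertical composition, or one whiskering for each layer of the merged block. This tree has degree $d(\bmm)-1$. It is balanced: give width $-1$ to the gap that was closed, if there is one, and solve for the lengths.

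So every elementary merge has coefficient $\pm1$. When $d(\bmm)=0$, the same is true by the definition of the augmentation. We conclude by \cref{lem:decompositions}.
\end{proof}

A dg $2$-operad is \defn{contractible} if it comes with a quasi-isomorphism to the $2$-operad of strict dg $2$-categories, which has $\Z$ in each shape.

\begin{corollary}\label{cor:universal}
Every algebra over a contractible dg $2$-operad $\mathcal O$ carries a structure of $(\Ainf,2)$-category, with the same category of $1$-morphisms and the same complexes of $2$-morphisms.
\end{corollary}

\begin{proof}
We build a morphism from the desuspension of $\W$ to $\mathcal O$, by induction on $d(\bn)$. When $d(\bn)=0$, send $b_{\bn}$ to a cycle with the same augmentation. Otherwise, the image of $\partial b_{\bn}$ is already defined. It is a cycle with zero augmentation, hence a boundary, and we send $b_{\bn}$ to a primitive.
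\end{proof}

D.~Tamarkin proved that dg categories, dg functors and complexes of derived natural transformations form an algebra over a contractible dg $2$-operad~\cite{Tamarkin}. They therefore form an $(\Ainf,2)$-category in the sense of \cref{def:Ainf2}.

\subsection{An obstruction in the next dimension}

Our construction refines the geometric diagonals of the associahedra. To repeat it for $3$-categories, one would need geometric diagonals of the polytopes $\Bal(\bn)$ that are operadic in the sense of~\cite{DLPS}. A geometric diagonal orients the edges of a polytope by a linear form. In an operadic family, the orientation of an edge only depends on its node of degree $1$.

\begin{proposition}\label{prop:noDiagonal}
The balanced $2$-associahedra have no operadic family of geometric diagonals, in any convex realization.
\end{proposition}

\begin{proof}
Consider $\Bal(2,1)$, with points $X,Y$ in the first column and $Z$ in the second. It is an octagon with consecutive vertices
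\[
\overline{XY}\bar Z,\quad(\bar X\bar Y)\bar Z,\quad\bar X(\bar Y\bar Z),\quad\bar X(\bar Z\bar Y),\quad(\bar X\bar Z)\bar Y,\quad(\bar Z\bar X)\bar Y,\quad\bar Z(\bar X\bar Y),\quad\bar Z\overline{XY}.
\]
Let $\alpha,\beta,\gamma\in\{\pm\}$ be the orientations of the segments of shapes $(2,0)$, $(3)$ and $(1,1)$. Going around the octagon, its edges have the orientations
\[
\alpha,\ \beta,\ \gamma,\ -\beta,\ \gamma,\ \beta,\ -\alpha,\ -\gamma .
\]
Whether $\gamma=\beta$ or $\gamma=-\beta$, this cyclic sequence changes sign at least four times. A linear form on a convex polygon gives exactly two changes.
\end{proof}

We do not know whether convex polytopes with product faces exist for $3$-categories.

\end{document}
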